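\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\PTR}{\mathrm{PTR}}
\newcommand{\DTR}{\mathrm{DTR}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\FSD}{\succeq_{\mathrm{FSD}}}

\title{\bf The Power of a Single Recruit: One Additional Trader Suffices\\ in All but Finitely Many Two-Sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a double auction with $m$ i.i.d.\ buyers and $n\le m$ i.i.d.\ sellers, in which values first-order stochastically dominate costs. Cai et al.~\cite{Cai26} proved that Seller Trade Reduction with two additional sellers matches the first-best Gains From Trade (GFT) of the original market, and that two sellers are necessary when $m=n=1$.

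We show that the second recruit is needed only in very small markets. \emph{One} additional seller, and no additional buyer, lets a prior-independent, dominant-strategy truthful, individually rational and weakly budget-balanced mechanism match the first best whenever $m\ge n+2$ or $m\ge n\ge 11$. Recruiting nobody never suffices. Together with four further cases, this determines the competition complexity for all but fifteen pairs $m\ge n$. Seller Trade Reduction fails with one recruit at every market size, so we design a mechanism that loses less. For $m\ge n\ge150$ it can be made deterministic.

In large markets the single recruit need not join the smaller side, and dominance need not be exact: under $r$-dominance, one seller suffices whenever $rm\ge 3n/4$ and $n$ exceeds an absolute constant.
\end{abstract}

\section{Introduction}

A double auction should elicit values and costs truthfully, leave no participant worse off, and operate without a subsidy. Myerson and Satterthwaite~\cite{MS83} showed that these requirements rule out the first-best Gains From Trade (GFT). One way to measure the resulting loss, going back to Bulow and Klemperer~\cite{BK96}, is to count traders: how many must be added before a mechanism that knows nothing about the distributions does as well as the benchmark in the original market? This number is the \emph{competition complexity}.

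Babaioff, Goldner, and Gonczarowski~\cite{BGG20} asked this question for $m$ buyers drawn from $F_B$ and $n$ sellers drawn from $F_S$. They showed that one recruit suffices if $F_B=F_S$, and gave bounds that grow with the market if $F_B$ first-order stochastically dominates $F_S$ (written $F_B\FSD F_S$). Under dominance, Cai, Liaw, Mehta, and Zhao~\cite{CLMZ24} showed that a large constant number of recruits on each side is enough. Most recently, Cai et al.~\cite{Cai26} proved that for $m\ge n$, Seller Trade Reduction ($\STR$) needs only two additional sellers.

The matching lower bound in~\cite{Cai26} concerns the single market $m=n=1$. It leaves open whether any other market needs the second seller, and so whether the one-recruit guarantee for identical distributions survives under dominance.

\subsection{Our Results}

Call a mechanism \emph{feasible} if it is prior-independent, dominant-strategy incentive-compatible (DSIC), individually rational (IR), and weakly budget-balanced (WBB), as defined in~\cite{Cai26} and recalled in Section~\ref{sec:prelim}. Write $\OPT(m,n)$ for the expected first-best GFT, assumed finite, and $\GFT_M(m,n)$ for the expected GFT of a mechanism $M$. Let
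\[
\mathcal X=\{(n,n):2\le n\le 10\}\ \cup\ \{(n+1,n):2\le n\le 7\}.
\]

\begin{theorem}[One Trader Suffices]\label{thm:main}
Let $m\ge n\ge1$ with $(m,n)\ne(1,1)$ and $(m,n)\notin\mathcal X$. There is a feasible randomized mechanism $M$ such that, for all $F_B\FSD F_S$,
\[
\GFT_M(m,n+1)\ge\OPT(m,n).
\]
\end{theorem}

Negating all bids and exchanging the two sides gives the same statement for $m\le n$ with one additional buyer. The number of recruits is optimal, and it cannot be reached by a sharper analysis of $\STR$.

\begin{proposition}[Tightness]\label{prop:tight}
Let $m\ge n\ge1$.
\emph{(a)} There is a distribution $F_B=F_S$ for which every feasible $M$ has $\GFT_M(m,n)<\OPT(m,n)$.
\emph{(b)} There are distributions $F_B\FSD F_S$ with $\GFT_{\STR}(m,n+1)<\OPT(m,n)$.
\end{proposition}

So the competition complexity is exactly $1$ in every market covered by Theorem~\ref{thm:main}, and exactly $2$ at $(1,1)$ by~\cite{Cai26}. We do not settle the fifteen pairs in $\mathcal X$, where it is $1$ or $2$.

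\paragraph{Removing the randomness.}
In larger markets, the identities of the traders can take the place of coins. The resulting mechanism, which we call $\DTR$, is deterministic like $\STR$, although it is not anonymous.

\begin{theorem}[A Deterministic Mechanism]\label{thm:det}
There is a feasible deterministic mechanism $\DTR$ such that $\GFT_{\DTR}(m,n+1)\ge\OPT(m,n)$ for all $m\ge n\ge150$ and all $F_B\FSD F_S$.
\end{theorem}

\paragraph{Extension to $r$-dominance and to the larger side.}
For $r\in(0,1]$, say as in~\cite{Cai26} that $F_B$ \emph{$r$-dominates} $F_S$, written $F_B\succeq_r F_S$, if $1-F_B(x)\ge r(1-F_S(x))$ for all $x$. For $m\ge n$, the bound of~\cite{Cai26} is $\lceil1/r\rceil+1$ sellers. The next theorem places no order on $m$ and $n$.

\begin{theorem}[Recruiting under $r$-Dominance]\label{thm:rdom}
There is an absolute constant $T_0$ such that the following holds. If $F_B\succeq_r F_S$ and $\frac{rmn}{rm+n}\ge T_0$, then
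\[
\GFT_{\DTR}(m,n+c)\ge\OPT(m,n)\qquad\text{for } c=\Bigl\lceil\frac37\Bigl(1+\frac n{rm}\Bigr)\Bigr\rceil.
\]
In particular, one seller suffices whenever $rm\ge 3n/4$ and $n\ge 7T_0/3$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llcc@{}}
\toprule
Distributions & Market & Cai et al.~\cite{Cai26} & This work\\
\midrule
$F_B\FSD F_S$ & $m=n=1$ & $2$ (optimal) & ---\\
$F_B\FSD F_S$ & all other $m\ge n$ outside $\mathcal X$ & $2$ & $\mathbf 1$ (optimal)\\
$F_B\FSD F_S$ & $m\ge n\ge150$, deterministic & $2$ & $\mathbf 1$ (optimal)\\
$F_B\succeq_r F_S$ & $rm\ge3n/4$, $n$ large & $\lceil1/r\rceil+1$ if $m\ge n$ & $\mathbf 1$ (optimal)\\
$F_B\succeq_r F_S$ & $m=n$, $rn$ large & $\lceil1/r\rceil+1$ & $\lceil\frac37(1+1/r)\rceil$\\
\bottomrule
\end{tabular}
\caption{Additional sellers that suffice to match $\OPT(m,n)$. No buyers are recruited.}
\end{table}

\subsection{Proof Overview}

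We measure the gain from recruiting and the loss from trade reduction by the same quantity. Consider the augmented market, with $N=n+1$ sellers. Let $i$ be its efficient trade size, and let $W$ be the total profit that the sellers would make at the highest market-clearing price. By symmetry among the sellers, the recruit adds exactly $\E[W]/N$ to the first best.

$\STR$ can lose $W/i$. Under dominance, $i$ is typically about $N/2$ or more, which explains why $\STR$ needs two sellers. To manage with one, we need a mechanism that loses less than $\frac12W/i$.

\paragraph{The mechanism.}
We cancel the last efficient trade with a probability that is inversely proportional to its gain. Any trader who shades her bid far enough becomes part of the last trade and faces this risk, so every buyer can be charged more and every seller paid less. For large $i$ the budget balances with an expected loss of about $\kappa W/i$, where
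\[
\frac1\kappa=\min_{b>1}\Bigl(1+\ln\frac{b^2}{b-1}\Bigr)=1+\ln4,\qquad\text{so that }\kappa<0.42.
\]

\paragraph{The comparison.}
Since $W$ and $i$ are correlated, we condition on the trader whose bid sets the price. The trade size then has a hypergeometric law, tilted upwards by dominance. This reduces the theorem to two explicit inequalities that involve no distributions.

\paragraph{Derandomization.}
We replace the coin by an entry of a cyclic Latin square, indexed by the buyer and the seller in the last trade. Every row and column contains every entry. The total payments therefore stay close to their former expectations at every profile.

\subsection{Related Work}

\paragraph{Competition complexity in two-sided markets.}
The closest work is~\cite{Cai26}, whose model and notion of $r$-dominance we adopt. Our argument for $(m,n)=(2,1)$ uses their device of comparing gain and loss at each value threshold. The question itself and the mechanism $\STR$ are from~\cite{BGG20}. The instance in Proposition~\ref{prop:tight}(b) adapts the two-point instances of~\cite{BGG20,Cai26}, and part~(a) is the familiar deficit argument behind~\cite{MS83}.

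\paragraph{Variants of trade reduction.}
Cancelling the least valuable efficient trade is due to McAfee~\cite{McAfee92}. Cancelling it at random is due to Babaioff and Nisan~\cite{BN04}, whose $\alpha$-reduction auction uses a fixed probability. A fixed probability must be at least $i/(2i-1)>1/2$ to avoid a deficit at every profile of trade size $i$. We get below $1/2$ by letting the probability depend on the bids.

\paragraph{Derandomizing auctions.}
The idea of replacing coins by an asymmetric treatment of bidders comes from Aggarwal et al.~\cite{AFGHIS05}, who used it for revenue in one-sided auctions.

\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the model and a budget identity. Sections~\ref{sec:upper}--\ref{sec:rdom} prove Theorem~\ref{thm:main}, Proposition~\ref{prop:tight}, Theorem~\ref{thm:det}, and Theorem~\ref{thm:rdom}, in that order. The two mechanisms are shown to be feasible in Appendices~\ref{app:ptr} and~\ref{app:dtr}.

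\section{Model and Preliminaries}\label{sec:prelim}

There are $m$ unit-demand buyers with values drawn from $F_B$ and $N$ unit-supply sellers with costs drawn from $F_S$, all independently. The distributions are arbitrary distributions on $\R$ and may have atoms. The original market has $n$ sellers, and $N=n+c$ after recruitment.

A mechanism maps bids to trading probabilities and expected payments, with as many units bought as sold. Utilities are quasi-linear. The mechanism is DSIC if truthful bidding maximizes each trader's utility whatever the others bid. It is IR if that utility is non-negative, and WBB if at every profile the buyers pay at least as much as the sellers receive. As in~\cite{Cai26}, utilities and payments are averaged over the mechanism's own coins, if it has any. It is prior-independent if it does not depend on $F_B$ or $F_S$. The GFT is the total value of the trading buyers minus the total cost of the trading sellers.

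\subsection{Reduction Rules}

Sort all $m+N$ traders by increasing bid. Among equal bids put sellers first, and then order by index. The \emph{candidates} are the sellers in the first $m$ positions and the buyers in the last $N$ positions. Both groups have the same size $i$, and it is efficient for exactly these traders to trade. Hence
\begin{equation}\label{eq:opt}
\text{first-best GFT}=(\text{sum of all buyers' bids})-(\text{sum of the $m$ lowest bids}).
\end{equation}
Let $u$ and $v$ be the bids in positions $m$ and $m+1$. The trader in position $m+1$ is the \emph{pivot}. If $i\ge1$, the \emph{marginal} traders are the first candidate buyer, with bid $b$, and the last candidate seller, with bid $s$. Thus $s\le u\le v\le b$. With $s_1,\dots,s_N$ the sellers' bids, define
\[
W=\sum_{\ell=1}^N(v-s_\ell)^+ .
\]
Only candidates contribute to $W$, and $W\ge i(v-s)$. The numbers $i,u,v,b,s,W$ and the side of the pivot depend only on the multiset of bids on each side.

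A \emph{reduction rule} lets all candidates trade, except that it cancels the marginal pair with some probability $\psi$ that depends on the profile. It loses $(b-s)\psi$ against the first best. $\STR$ is the rule that cancels exactly when the pivot is a buyer. In that case $b=v$, so it loses at most $W/i$.

A rule is \emph{monotone} if a trader's probability of trading never falls when she improves her bid, that is, raises it as a buyer or lowers it as a seller. Improving a candidate's bid does not change the set of candidates. So a rule is monotone if, for each fixed $i$, $\psi$ is non-increasing in $b$ and non-decreasing in $s$.

For a candidate $k$, let $\psi_k(t)$ be the cancellation probability when $k$ alone changes her bid to $t$. Below, $j$ ranges over candidate buyers and $\ell$ over candidate sellers.

\begin{lemma}\label{lem:budget}
A monotone reduction rule with Myerson's payments~\cite{Myerson81} is DSIC and IR. At a profile with $i\ge1$, its budget surplus is
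\begin{equation}\label{eq:surplus}
\sum_j\int_u^b\psi_j(t)\,dt+\sum_\ell\int_s^v\psi_\ell(t)\,dt-(b-s)\psi-i(v-u).
\end{equation}
This is non-negative if $u=v$, or if the rule agrees with $\STR$ at trade size $i$. It is also non-negative if, for some extension of the $\psi_j$ to $(s,u]$ with values in $[0,1]$,
\begin{equation}\label{eq:S}
S:=\sum_j\int_s^b\psi_j(t)\,dt+\sum_\ell\int_s^v\psi_\ell(t)\,dt-(b-s)\psi\ \ge\ i(v-s).
\end{equation}
\end{lemma}

\begin{proof}
Myerson's payments give each trader a utility equal to the integral of her trading probability over all worse bids. For a monotone rule this is DSIC and IR, and non-candidates get zero.

A candidate buyer $j$ with bid $b_j$ is not a candidate at bids below $u$, is marginal at bids in $(u,b)$, and trades surely at bids in $(b,b_j)$. Her utility is therefore $b_j-u-\int_u^b\psi_j$. Likewise, a candidate seller has utility $v-s_\ell-\int_s^v\psi_\ell$. The surplus is the GFT, $\sum_jb_j-\sum_\ell s_\ell-(b-s)\psi$, minus all utilities. This gives~\eqref{eq:surplus}.

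By monotonicity, the integrals of the two marginal traders are at least $(b-u)\psi$ and $(v-s)\psi$. This settles the case $u=v$. Under $\STR$, every $\psi_j$ equals $1$ on $(u,v)$, which covers $i(v-u)$. If moreover $\psi=1$, then $b=v$ and the marginal seller's integral covers $(b-s)\psi$. Finally, replacing $u$ by $s$ in~\eqref{eq:surplus} adds at most $i(u-s)$ and subtracts exactly $i(u-s)$.
\end{proof}

\section{Upper Bound: Recruiting One Seller Suffices}\label{sec:upper}

We first define the mechanism, then compare its loss with the gain from recruiting, and finally verify the resulting inequalities.

\subsection{Proportional Trade Reduction}

Let $N\ge2$, and set
\begin{equation}\label{eq:D}
D_i=\frac{19i-12}{8}\quad(2\le i<N),\qquad D_N=3N-2,\qquad \kappa_1=1,\qquad\kappa_i=\frac i{D_i}\quad(i\ge2).
\end{equation}
The sequence $\kappa_i$ is decreasing. Let $W'=W-(v-s)$ be the part of $W$ due to the non-marginal sellers. \emph{Proportional Trade Reduction} ($\PTR$) agrees with $\STR$ when $i=1$. When $i\ge2$ it uses
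\begin{equation}\label{eq:ptr}
\psi=\min\Bigl\{1,\ \frac{W}{D_i(b-s)},\ \frac{W'}{D_i(b-v)}\Bigr\},
\end{equation}
where a fraction with denominator $0$ is read as $+\infty$. The second term bounds the loss by $W/D_i=\kappa_iW/i$. The third term makes the rule monotone for sellers.

\begin{lemma}\label{lem:ptr}
$\PTR$ is monotone, and with Myerson's payments it is feasible.
\end{lemma}

The proof is in Appendix~\ref{app:ptr}. Our mechanism $M_\theta$ runs $\STR$ with probability $\theta$ and $\PTR$ otherwise, where $\theta$ depends only on $n$. It is feasible because both components are.

\subsection{Comparing the Gain and the Loss}

Say that a reduction rule has \emph{loss coefficients} $\alpha_i,\beta_i\in[0,1]$ if, conditional on the two multisets of bids, its expected loss is at most $\alpha_iW/i$ when the pivot is a buyer and at most $\beta_iW/i$ when the pivot is a seller. For $M_\theta$ we can take
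\begin{equation}\label{eq:coeff}
\alpha_i=\theta+(1-\theta)\kappa_i\quad(i\ge1),\qquad\beta_1=0,\qquad\beta_i=(1-\theta)\kappa_i\quad(i\ge2).
\end{equation}

Remove seller $N$ and sort the remaining traders. Call the trader in position $m$ the \emph{reference trader}. Let $V$ be her bid and let $I-1$ be the number of sellers before her. Put $\Gamma=\alpha_I$ if she is a buyer and $\Gamma=\beta_I$ if she is a seller. Define
\begin{equation}\label{eq:K}
K(y)=\E\bigl[(y-s_N)^+\bigr]=\int_{\R}F_S(x)\,\I[y>x]\,dx .
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $m,n,c\ge1$ and $N=n+c$. A rule $M$ with loss coefficients $\alpha_i,\beta_i$ satisfies
\[
\GFT_M(m,N)-\OPT(m,n)\ \ge\ \E\Bigl[\Bigl(c-\frac{N\Gamma}{I}\Bigr)K(V)\Bigr].
\]
\end{lemma}

\begin{proof}
Since $V$ is at most the highest value, $\E[K(V)]\le\OPT(m,1)<\infty$. By~\eqref{eq:opt}, adding seller $N$ raises the first best by $(V-s_N)^+$. With fewer sellers the $m$-th lowest bid can only be higher, so each earlier recruit adds at least as much in expectation. Hence $\OPT(m,N)-\OPT(m,n)\ge c\,\E[K(V)]$.

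Let $\gamma\in\{\alpha_i,\beta_i\}$ be the coefficient that applies in the full market. By symmetry among the sellers, the expected loss is at most $\E[\gamma W/i]=N\,\E[(\gamma/i)(v-s_N)^+]$, where profiles with $i=0$ contribute nothing. The events $s_N<v$ and $s_N<V$ coincide. On this event the pivot is the reference trader, so $v=V$, $i=I$ and $\gamma=\Gamma$. As $s_N$ is independent of $(V,I,\Gamma)$, the bound equals $N\,\E[(\Gamma/I)K(V)]$.
\end{proof}

For the analysis, generate each bid as $F^{-1}(U)$, where $F$ is the trader's distribution and $U$ is an independent uniform \emph{quantile}. Order equal bids on the same side by quantile instead of index. This does not change $(V,I,\Gamma)$. Given the side and the quantile of the reference trader, let $P$ be the probability that a fresh seller would come before her, and $Q$ the probability that a fresh buyer would come after her. Put
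\[
\omega=\frac{PQ}{(1-P)(1-Q)}\in[0,\infty].
\]

\begin{lemma}\label{lem:law}
Conditional on the side and the quantile of the reference trader, $\Pr[I=i]$ is proportional to
\[
\binom{N-1}{i-1}\binom{m-1}{i-1}\omega^i\quad\text{if she is a buyer},\qquad
\binom{N-2}{i-1}\binom{m}{i}\omega^i\quad\text{if she is a seller},
\]
with $\omega\in\{0,\infty\}$ understood as limits. If $F_B\succeq_rF_S$, then $Q\ge r(1-P)$. In particular, $\omega\ge1$ if $F_B\FSD F_S$.
\end{lemma}

\begin{proof}
Fix her identity as well. The other traders fall before or after her independently, and we condition on exactly $m-1$ of them falling before. The binomial coefficients count the sets of $i-1$ sellers and $m-i$ buyers. Replacing a buyer in such a set by a seller multiplies its probability by $\omega$.

Let $U\in(0,1)$ be her quantile. If she is a buyer, then $P=F_S(V)$ and $Q=1-U\ge1-F_B(V)$. If she is a seller, then $P=U\ge F_S(V^-)$ and $Q=1-F_B(V^-)$. In both cases $r$-dominance gives $Q\ge r(1-P)$.
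\end{proof}

Now let $N=n+1$, and define
\[
a_i(m)=\binom{N}{i}\binom{m-1}{i-1},\qquad d_i(m)=\binom ni\binom mi .
\]

\begin{lemma}\label{lem:criterion}
Let $M$ have loss coefficients with $\alpha_1\ge\alpha_2\ge\cdots$, $\beta_1=0$, and $\beta_2\ge\beta_3\ge\cdots$. Suppose that for some $m_0$ with $n\le m_0\le m$,
\begin{align}
\sum_{i\ge1}a_i(m_0)\,\alpha_i&\le\sum_{i\ge1}a_i(m_0)\,\frac iN,\tag{A}\label{eq:A}\\
\sum_{i\ge2}d_i(m_0)\,\beta_i&\le\sum_{i\ge2}d_i(m_0)\,\frac iN.\tag{B}\label{eq:B}
\end{align}
Then $\GFT_M(m,n+1)\ge\OPT(m,n)$ for all $F_B\FSD F_S$.
\end{lemma}

\begin{proof}
The sequences $i/N-\alpha_i$ (for $i\ge1$) and $i/N-\beta_i$ (for $i\ge2$) are increasing. By Chebyshev's sum inequality, a weighted average of an increasing sequence cannot fall when the weights are multiplied by non-decreasing factors, and cannot rise when they are multiplied by non-increasing factors.

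The weights at $k$ are the weights at $k+1$ multiplied by factors proportional to $k+1-i$. So \eqref{eq:A} and~\eqref{eq:B} pass from $m_0$ to $m$. Multiplying the weights by $\omega^i$, for any $\omega\ge1$, then gives
\[
\sum_{i\ge1}a_i(m)\,\omega^i\Bigl(\frac iN-\alpha_i\Bigr)\ge0,\qquad
\sum_{i\ge1}d_i(m)\,\omega^i\Bigl(\frac iN-\beta_i\Bigr)\ge0.
\]
In the second sum we have added the positive term $i=1$.

By Lemma~\ref{lem:law}, the conditional law of $I$ is proportional to $i\,a_i(m)\omega^i$ or to $i\,d_i(m)\omega^i$, with $\omega\ge1$. The two inequalities thus say that $1-N\Gamma/I$ has non-negative conditional mean. The conditioning determines $K(V)\ge0$, so Lemma~\ref{lem:decomp} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use $M_\theta$, with the coefficients~\eqref{eq:coeff}.

\paragraph{The case $n\ge12$.}
Take $m_0=n$ and $\theta=1/25$. Let $\E_a$ and $\E_d$ denote averages with weights $a_i(n)$, $i\ge1$, and $d_i(n)$, $i\ge0$. Both sets of weights sum to $\binom{2n}n$, and Vandermonde's identity gives
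\begin{equation}\label{eq:means}
\E_a\Bigl[\frac iN\Bigr]=\frac12,\qquad\E_d\Bigl[\frac iN\Bigr]=\frac n{2(n+1)}.
\end{equation}
By the same identity, the two averages of $\frac1{(i+1)(i+2)}$ are $\frac{2(2n+1)}{(n+2)^2(n+3)}$ and $\frac{2(2n+1)}{(n+2)^2(n+1)}$. Both are at most $4/(n+2)^2\le1/49$.

For $i\ge2$ we have
\[
\frac{8i}{19i-12}\le k_i:=\frac{13}{30}+\frac{11}{5(i+1)(i+2)} .
\]
Indeed, clearing denominators turns this into $(i-2)(7i^2-121i+558)+12\ge0$, and the quadratic has negative discriminant. Both averages of $k_i$ are below $0.4783$.

The index $i=1$ has $a$-probability $(n+1)/\binom{2n}n<10^{-4}$, so $\E_a[\kappa_i]<0.479$. Therefore $\E_a[\alpha_i]<0.04+0.96\cdot0.479<1/2$, which is~\eqref{eq:A}. Also $\E_d[i/N-0.96k_i]>6/13-0.46>0$. The terms $i=0,1$ of this average are negative, and deleting them gives~\eqref{eq:B}.

\paragraph{The case $n\le11$, other than $(m,n)=(2,1)$.}
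Table~\ref{tab:small} evaluates the finite sums in \eqref{eq:A} and~\eqref{eq:B}. For each $n$, Lemma~\ref{lem:criterion} then covers every $m\ge m_0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}rrlrrrr@{}}
\toprule
&&&\multicolumn{2}{c}{Inequality \eqref{eq:A}}&\multicolumn{2}{c}{Inequality \eqref{eq:B}}\\
\cmidrule(lr){4-5}\cmidrule(l){6-7}
$n$&$m_0$&$\theta$&left $\le$&right $=$&left $\le$&right $\ge$\\
\midrule
1&3&0&3&3&0&0\\
2&4&0&9.83&10&3.70&4\\
3&5&0.07&34.8&35&22.2&22.5\\
4&6&0.1&125.5&126&95.1&96\\
5&7&0.1&455&462&373&379\\
6&8&0.07&1632&1716&1448&1464\\
7&9&0.07&6080&6435&5401&5622\\
8&9&0.07&12800&12870&11332&11432\\
9&10&0.07&47930&48620&42218&43749\\
10&11&0.07&180883&184756&158541&167950\\
11&11&0.048&351870&352716&322170&323312\\
\bottomrule
\end{tabular}
\caption{The sums in Lemma~\ref{lem:criterion}, with coefficients given by \eqref{eq:D} and \eqref{eq:coeff}.}\label{tab:small}
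\end{table}

\paragraph{The case $(m,n)=(2,1)$.}
Take $\theta=0$, so that $\alpha_1=1$, $\beta_1=0$ and $\alpha_2=1/2$. After seller $N=2$ is removed, two buyers and one seller remain. The quantity $Z=1-2\Gamma/I$ equals $\frac12$, $1$, or $-1$ according as this seller is first, second, or third. By Lemma~\ref{lem:decomp} and~\eqref{eq:K}, it suffices to show that $\E[Z\,\I[V>x]]\ge0$ for each $x$.

Let $q=1-F_B(x)$ and $z=1-F_S(x)$. Profiles in which the seller's cost is at most $x$ contribute $(1-z)q^2/2$. Otherwise her quantile is $1-w$ with $w\in(0,z)$. By dominance, a buyer then comes after her with some probability $y\in[w,1]$, and the conditional contribution is
\[
\tfrac12y^2+2y(1-y)-\bigl((1-y)^2-(1-q)^2\bigr)=q^2-2q+4y-\tfrac52y^2 .
\]
By concavity, $4y-\frac52y^2\ge\min\{4w-\frac52w^2,\frac32\}\ge4w-\frac83w^2$. Integrating over $w$ and then using $z\le1$, we get
\[
\E\bigl[Z\,\I[V>x]\bigr]\ \ge\ \tfrac12(q-2z)^2+\tfrac12zq^2-\tfrac89z^3\ \ge\ z\bigl((q-z)^2+\tfrac19z^2\bigr)\ \ge\ 0 .
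\]

The three cases cover all pairs in Theorem~\ref{thm:main}.\qed

\section{Tightness: Recruiting Nobody, or Running $\STR$}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
(a) This part holds for all $m,n\ge1$. Let $F_B=F_S$ be uniform on $\{0,1,\dots,10\}$. A mechanism that attains $\OPT(m,n)$ must be efficient at every profile in the support. Let all buyers but the first bid $0$, and all sellers but the first bid $10$. The first buyer and the first seller must then trade surely when their bids are $(9,1)$, $(2,1)$ or $(9,8)$. By DSIC and IR, each of them has utility at least $7$ at $(9,1)$. The GFT there is $8<14$, so the mechanism runs a deficit.

(b) Let every trader's type be $1$ with probability $z$. Otherwise let a seller's cost be $0$ and a buyer's value be $1-z^2$. Then $F_B\FSD F_S$ and $\OPT(m,n)\ge n(1-z)(1-z^2)$.

In the augmented market, suppose $X$ sellers have cost $0$ and $Y$ buyers have value $1$. The GFT of $\STR$ is at most $X$, and it is at most $X-1$ if $Y<X$. The event $Y\ge X$ requires at least $n+1\ge2$ traders of type $1$, so its probability is $O(z^2)$. Hence
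\[
\GFT_{\STR}(m,n+1)\le(n+1)(1-z)-1+O(z^2)=n(1-z)-z+O(z^2),
\]
which is less than $\OPT(m,n)$ for small $z>0$.
\end{proof}

\section{A Deterministic Mechanism}\label{sec:det}

Set $\mu_i=1$ for $i<20$ and $\mu_i=0.42\,(1+10/i)$ for $i\ge20$. The rule $\DTR$ agrees with $\STR$ when $i<20$. When $i\ge20$, label the candidates on each side $1,\dots,i$ in order of their indices. Let $\tau\in\{1,\dots,i\}$ be congruent modulo $i$ to the sum of the labels of the two marginal traders. Cancel the marginal pair if and only if
\begin{equation}\label{eq:dtr}
\tau\,(b-s)\le\mu_iW .
\end{equation}

Two conventions for $i\ge20$ deal with atoms. Call a side \emph{tied} if two of its candidates share its marginal bid.
\begin{itemize}
\item[(T1)] If both sides are tied, do not cancel.
\item[(T2)] If a side is not tied, but its marginal bid is shared by non-candidates of that side, choose its marginal candidate anew among its traders with this bid. Choose one that maximizes the resulting $\tau$, preferring the lowest index.
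\end{itemize}
Convention (T2) applies to at most one side. Otherwise a buyer in the first $m$ positions would have the same bid as a seller in the last $N$ positions, contrary to our ordering.

\begin{lemma}\label{lem:dtr}
For all market sizes, $\DTR$ is monotone, and with Myerson's payments it is feasible. It has loss coefficients $\alpha_i=\mu_i$ for $i\ge1$, $\beta_1=0$, and $\beta_i=\mu_i$ for $i\ge2$.
\end{lemma}

The proof is in Appendix~\ref{app:dtr}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We apply Lemma~\ref{lem:criterion} with $m_0=n\ge150$. For all $i$,
\[
\mu_i\le k_i':=0.42+\frac{4.41}{i+1}+0.58\,\I[i<20].
\]
By Vandermonde's identity, the averages $\E_a$ and $\E_d$ of $\frac1{i+1}$ are $\frac{2n+1}{(n+1)(n+2)}$ and $\frac{2n+1}{(n+1)^2}$. Both are at most $2/151$. Under either set of weights, $i$ is hypergeometric with $n$ draws, so its variance is at most $n/4$. Its mean is at least $n/2$. By Chebyshev's inequality, $i<20$ has probability at most $(n/4)/(n/2-20)^2<0.013$.

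Both averages of $k_i'$ are therefore below $0.49$, while both means in~\eqref{eq:means} exceed $0.49$. This gives~\eqref{eq:A}. Deleting the negative terms $i=0,1$ from $\E_d[i/N-k_i']$ gives~\eqref{eq:B}.
\end{proof}

\section{Extension to \texorpdfstring{$r$}{r}-Dominance}\label{sec:rdom}

Under $r$-dominance the tilt $\omega$ can be small, but only when the reference trader comes unusually early in the order. This is unlikely, and it happens only where $K(V)$ is smallest.

\begin{proof}[Proof of Theorem~\ref{thm:rdom}]
Let $T=\frac{rmn}{rm+n}$, $\delta=1/500$, and $t=(1-\delta)T$. Then
\[
T<\min(m,n),\qquad r\Bigl(1-\frac Tn\Bigr)=\frac Tm,\qquad c=\Bigl\lceil\frac{3n}{7T}\Bigr\rceil,\qquad\frac Nc\le1+\frac{7T}3 .
\]
Asymptotic notation refers to $T\to\infty$ and is uniform in all other parameters. Put $Z=1-N\mu_I/(cI)$, so that $Z\ge-7T/3$. By Lemmas~\ref{lem:decomp} and~\ref{lem:dtr} and by~\eqref{eq:K}, it suffices to show that $\E[Z\,\I[V>x]]\ge0$ for each $x$. Call the reference trader \emph{late} if $P\ge t/n$ and \emph{early} otherwise.

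\emph{Late reference traders.}
Since $Q\ge r(1-P)$, we have $\omega\ge rP/(1-r+rP)$, and this bound is non-decreasing in $P$. Evaluating it at $P=t/n$, where $r(1-P)\ge t/m$, gives
\[
\omega\ge\frac{t^2}{(n-t)(m-t)} .
\]
If $\omega=\infty$, then $I\ge\min(m,n)>T$. Otherwise Lemma~\ref{lem:law} shows that, conditionally, for $i+1\le(1-2\delta)T$,
\[
\frac{\Pr[I=i+1]}{\Pr[I=i]}\ge\omega\,\frac{(n-i)(m-i)}{(i+1)^2}\ge(1-\delta)^{-2}.
\]
So $\Pr[I\le(1-3\delta)T]\le T(1-\delta)^{2\lfloor\delta T\rfloor}=o(1/T)$. For large $T$, the conditional mean of $Z$ given any late reference trader is therefore at least
\[
1-\frac73\cdot\frac{0.42}{1-3\delta}-o(1)\ \ge\ 0.01 .
\]

\emph{Early reference traders.}
An early reference trader comes before an imaginary seller of quantile $t/n$. At least $m$ traders then come before that seller. Equivalently, the number $X$ of sellers before her is at least the number $Y$ of buyers after her. Both are binomial, with
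\[
\E[X]=(N-1)\frac tn\le t+1,\qquad\E[Y]\ge mr\Bigl(1-\frac tn\Bigr)\ge T .
\]
Chernoff bounds give $\Pr[\text{early}]\le\Pr[X\ge Y]=e^{-\Omega(T)}$.

\emph{Combining the two.}
The probability $P$ is non-decreasing along the order. Hence the event $V>x$ either excludes all early reference traders or includes all late ones. In the first case $\E[Z\,\I[V>x]]\ge0$. In the second case it is at least $0.01\Pr[\text{late}]-\frac{7T}3\Pr[\text{early}]$, which is positive once $T\ge T_0$.

Finally, $rm\ge3n/4$ gives $c=1$ and $T\ge3n/7$.
\end{proof}

\appendix

\section{Omitted Proof from Section~\ref{sec:upper}}\label{app:ptr}

\begin{proof}[Proof of Lemma~\ref{lem:ptr}]
At trade size $1$ the rule is $\STR$, which is monotone and is covered by Lemma~\ref{lem:budget}. Fix $i\ge2$ and write $D=D_i$.

\paragraph{Monotonicity.}
Let $\Delta=\sum_\ell(s-s_\ell)\ge0$, summed over candidate sellers, so that $W=i(v-s)+\Delta$. Suppose the marginal buyer raises $b$. While she is the pivot, $W/(b-s)=i+\Delta/(b-s)$ and the third term of~\eqref{eq:ptr} is infinite. Once a seller is the pivot, $v$, $W$ and $W'$ are constant. So $\psi$ is non-increasing in $b$.

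Suppose the marginal seller raises $s$. Then $b$, $v$ and $W'$ are constant, and
\[
\frac W{b-s}=1+\frac{W'-(b-v)}{b-s}.
\]
If $W'\ge b-v$, this is non-decreasing in $s$. Otherwise it decreases to $W'/(b-v)$ as $s\uparrow v$, so $\psi$ is constant.

\paragraph{Reducing the budget to one variable.}
By Lemma~\ref{lem:budget} we may assume $u<v$, and it suffices to prove~\eqref{eq:S}. The rule is invariant under increasing affine maps, so let $s=0$ and $v=1$. Then $b\ge1$ and $W\ge i$, and we must show $S\ge i$. Define
\[
R_W(t)=\begin{cases}W,&0<t\le1,\\ W/t,&1\le t\le W,\\ (W-1)/(t-1),&t\ge W.\end{cases}
\]
A candidate buyer who bids $t\in(u,1)$ becomes the pivot, so $\psi_j(t)=\min\{1,(i+\Delta/t)/D\}$. We use this formula on $(0,u]$ too. A candidate seller who bids $t\in(0,1)$ becomes marginal, and the new value of $W'$ is at least $i-1$. From~\eqref{eq:ptr} we obtain $\psi=\min\{1,R_W(b)/D\}$ and
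\[
\psi_j(t)\ge\min\Bigl\{1,\frac{R_W(t)}D\Bigr\},\qquad
\psi_\ell(t)\ge\frac1D\min\Bigl\{D,\frac{i-t}{b-t},\frac{i-1}{b-1}\Bigr\}.
\]

Suppose $W\ge D$. Then every $\psi_j$ equals $1$ on $(0,1)$. The marginal buyer's integral over $(1,b)$ is at least $(b-1)\psi$, and the marginal seller's integral is at least $\psi$. Hence $S\ge i$.

Suppose $W<D$. Then $\sum_j\int_0^b\psi_j-b\psi\ge H(W)/D$, where $H(W)=i\int_0^bR_W-bR_W(b)$. The function $H$ is non-decreasing on $[i,\infty)$. Indeed, its first term grows at rate at least $i$. The term $bR_W(b)$ grows at rate $1$ if $b<W$, and at rate $b/(b-1)\le2$ if $b>W\ge2$. So we may replace $W$ by $i$. This gives $S\ge iG(b)/D$, where
\[
G(b)=\int_0^bR_i(t)\,dt-\frac biR_i(b)+\int_0^1\min\Bigl\{D,\frac{i-t}{b-t},\frac{i-1}{b-1}\Bigr\}dt .
\]
It remains to show that $G(b)\ge D$. For $1\le b\le i$ the definition simplifies to
\begin{equation}\label{eq:G}
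G(b)=i+i\ln b+\int_0^1\min\Bigl\{D-1,\frac{i-b}{b-t}\Bigr\}dt .
\end{equation}

\paragraph{The point $b=1$.}
Let $y=(D-1)/(i-1)$, which lies in $[1,3]$ by~\eqref{eq:D}. On this interval $2+\ln y\ge y$, by concavity and the two endpoint values. Hence
\[
G(1)=1+(i-1)(2+\ln y)\ge1+(i-1)y=D .
\]
If $i=N$, the pivot is a buyer, so $b=1$ and we are done. From now on $i<N$, and thus $D\le(1+\ln4)\,i-\frac32$. Let $b_0=(i+D-1)/D\in(1,i)$.

\paragraph{The range $b_0\le b\le i$.}
Here the minimum in~\eqref{eq:G} is attained by its second argument, so
\[
G(b)=i+(i-2)\ln\frac{b^2}{b-1}+f(b),\qquad f(b)=2\ln b+(2-b)\ln\frac b{b-1}.
\]
We have $f(2)=\ln4$ and
\[
f'(b)=\frac{3b-4}{b(b-1)}-\ln\frac b{b-1}.
\]
For $b\ge2$, the bound $\ln\frac b{b-1}\le\frac1{b-1}$ gives $f'(b)\ge0$. For $b\le2$, the first term of $f'$ is at most $1$, because $(b-2)^2\ge0$. The logarithm is at least $\ln2+(2-b)/2$, by convexity. Hence, for all $b>1$,
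\[
f(b)\ge\ln4-\int_0^\infty\Bigl(1-\ln2-\frac x2\Bigr)^+dx=\ln4-(1-\ln2)^2>1.29>2\ln4-\tfrac32 .
\]
Since $b^2/(b-1)\ge4$, we get $G(b)\ge(1+\ln4)\,i-\frac32\ge D$.

\paragraph{The range $1\le b\le b_0$.}
Evaluating~\eqref{eq:G} gives
\[
G(b)=2i-b-(D-1)(b-1)+i\ln b+(i-b)\ln\frac{b(D-1)}{i-b}.
\]
This is concave, because $\ln b$, $(i-b)\ln b$ and $-(i-b)\ln(i-b)$ are concave on $[1,i)$. We have already checked both endpoints.

\paragraph{The range $b\ge i$.}
Let $x=(b-1)/(i-1)$. Then $R_i(b)=1/x$ and $1\le b/i\le x$. Therefore
\[
G(b)\ge i(1+\ln i)+(i-1)\ln x-1+\frac1x\ge i(1+\ln i)\ge(1+\ln4)\,i-\frac4e\ge D,
\]
where we used $\ln x\ge1-1/x$ and $i\ln(i/4)\ge-4/e>-\frac32$.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:det}}\label{app:dtr}

\begin{proof}[Proof of Lemma~\ref{lem:dtr}]
For $i<20$ the rule is $\STR$, and all claims follow from Section~\ref{sec:prelim}. Fix $i\ge20$ and write $\mu=\mu_i\le0.63$.

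\paragraph{Monotonicity.}
Suppose a trader who trades strictly improves her bid. She remains a candidate and $i$ is unchanged. If she is not marginal afterwards, she trades. If she is marginal afterwards, then she was marginal before and her side was not tied. So (T1) was not used, and \eqref{eq:dtr} was false.

The candidates on her side are the same as before: if (T2) had selected her, her better bid now puts her in the same place. Whether (T2) applies on the other side, and its outcome, are also unchanged. Hence $\tau$ is unchanged. If she is a buyer, \eqref{eq:dtr} stays false because $W/(b-s)$ is non-increasing in $b$, as shown in Appendix~\ref{app:ptr}. If she is a seller, lowering $s$ raises the left side at rate $\tau\ge1$ and the right side at rate $\mu<1$. In both cases she still trades.

\paragraph{Loss.}
Condition on the two multisets of bids. If $b=s$ or both sides are tied, there is no loss. Otherwise choose a side that is not tied, taking the side to which (T2) applies if there is one. Condition also on the full bid vector of the other side. This fixes the label of that side's marginal trader.

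On the chosen side, the bids are assigned to traders by a uniformly random permutation. If its marginal candidate were drawn uniformly from its traders with the marginal bid, her label would be uniform on $\{1,\dots,i\}$, and so would $\tau$. Convention (T2) can only increase $\tau$. So \eqref{eq:dtr} holds with probability at most $\mu W/(i(b-s))$, and the expected loss is at most $\mu W/i$.

\paragraph{Budget.}
Lemma~\ref{lem:budget} applies to the candidates as chosen by (T2), since that convention only exchanges traders with the common bid $u=v$. We may thus assume $u<v$. Normalize $s=0$ and $v=1$. We must show $S\ge i$.

A candidate buyer who bids $t\in(u,b)$, or a candidate seller who bids $t\in(0,1)$, becomes marginal, and neither (T1) nor (T2) applies. As the deviating trader ranges over the $i$ candidates of her side, $\tau$ takes each value in $\{1,\dots,i\}$ once. Extend each $\psi_j$ to $(0,u]$ by~\eqref{eq:dtr}, with $b=v=t$.

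After a buyer's deviation to $t$ we have $W\ge i\min(t,1)$, so at least $\lfloor\mu i\min(1,1/t)\rfloor$ buyers have $\psi_j(t)=1$. The marginal buyer's integral covers the term $b\psi$ in~\eqref{eq:S}. With $\bar b=\min(b,4)$, the other buyers contribute at least
\[
\int_0^{\bar b}\bigl(\mu i\min(1,1/t)-2\bigr)dt\ \ge\ \mu i(1+\ln\bar b)-8 .
\]
After a seller's deviation we have $W\ge i-1$, so $\sum_\ell\psi_\ell(t)\ge i\min\{1,\mu/(b-t)\}-2$. Altogether,
\[
S\ge i\,g(b)-10,\qquad g(b)=\mu(1+\ln\bar b)+\int_0^1\min\Bigl\{1,\frac\mu{b-t}\Bigr\}dt .
\]

We claim that $g(b)\ge\mu(1+\ln4)$. This is immediate for $b\ge4$. For $1+\mu\le b\le4$ it holds because $g(b)=\mu\bigl(1+\ln\frac{b^2}{b-1}\bigr)$. On $[1,1+\mu]$, the function $g(b)=1-b+\mu\bigl(2+\ln(b^2/\mu)\bigr)$ is concave, and the claim holds at $b=1$ because $\mu\le e/4$. Since $0.42(1+\ln4)>1$, we conclude that
\[
S\ge0.42(1+\ln4)(i+10)-10\ge i .\qedhere
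\]
\end{proof}

\end{document}
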